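\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\Delta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[The optimal constant in Ruppert's bound]{The optimal constant in Ruppert's bound for generators of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ of degree $n$ and absolute discriminant $\D_K$, let $M(K)$ be the least Mahler measure of a generator. Ruppert asked whether $M(K)\ll_n\D_K^{1/2}$, and Bhargava and Vemulapalli recently proved this. We replace the inequality by the asymptotic formula
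\[ M(K)=2^{-n/2}\D_K^{1/2}/\D_F+O_n(\D_K^{1/2-\eta}), \]
where $\eta=\eta(n)>0$ and $F$ is a subfield of index two with least discriminant. The main term is omitted if there is no such subfield. This gives the optimal asymptotic constant in Ruppert's bound, and all limit points of $M(K)/\D_K^{1/2}$. We prove the formula for every field that embeds into $\RR$, or into $\QQ_p$ for some $p\le\D_K^\eta$. The recently announced zero-free half-plane for Dedekind zeta functions extends it to all number fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n\ge2$, and let $\D_K$ be the absolute value of its discriminant. For a generator $\alpha$ of $K$, let $M(\alpha)$ be the Mahler measure of its minimal polynomial over $\ZZ$. We define
\[ M(K):=\min\{M(\alpha)\mid K=\QQ(\alpha)\}. \]

Ruppert \cite[Question 2]{Ru} asked whether $M(K)\ll_n\D_K^{1/2}$. Vaaler and Widmer \cite{VW} proved $M(K)\le(2/\pi)^s\D_K^{1/2}$ for fields with a real embedding, where $s$ is the number of complex places. Further cases were treated in \cite{AVW,Wi,FSW}, and Bhargava and Vemulapalli \cite{BV1} answered the question for all fields. The exponent $1/2$ is optimal when $n$ is even \cite{Wi}. On the other hand, smaller exponents are obtained in \cite{BV2} for fields with no subfield of index two. This leaves the following problem.

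\begin{Question}\label{Q}
For which fields does $M(K)$ have order $\D_K^{1/2}$? What is the optimal constant in Ruppert's bound as $\D_K\to\infty$, and what are the other limit points of $M(K)/\D_K^{1/2}$?
\end{Question}

Ruppert \cite{Ru0} studied this problem for $n=2$, measuring a polynomial by its largest coefficient. Using Duke's theorem \cite{Du}, he obtained the limit $1/2$ for imaginary quadratic fields. He predicted the limit $1/\sqrt5$ for real quadratic fields. We know of no earlier answer in any even degree $n>2$.

To state the answer, set
\[ \Theta(K):=\min\{\D_F\mid F\subset K,\ [K:F]=2\}, \]
with $\Theta(K)=\infty$ if there is no such $F$. Set $p(K):=1$ if $K$ embeds into $\RR$. Otherwise let $p(K)$ be the least prime $p$ such that $K$ embeds into $\QQ_p$.

\begin{Theorem}[Theorem \ref{main}]\label{intro1}
For every $n\ge2$ there is $\eta>0$ such that
\begin{equation}\label{formula}
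M(K)=2^{-n/2}\,\frac{\D_K^{1/2}}{\Theta(K)}+O_n\bigl(\D_K^{1/2-\eta}\bigr)
\end{equation}
for all fields $K$ of degree $n$ with $p(K)\le\D_K^\eta$. In particular, \eqref{formula} holds for all fields with a real embedding.
\end{Theorem}

It has recently been announced that
\begin{equation}\tag{Z}
\text{no Dedekind zeta function vanishes in }\operatorname{Re}s>31/32.
\end{equation}
We take this statement from \cite{BV2}, where it is quoted and applied. The proof of Theorem \ref{intro1} does not use (Z), and we indicate every statement that does.

\begin{Corollary}[Corollaries \ref{allfields} and \ref{limits}]
Let $n=2m\ge4$. As $K$ runs over the fields of degree $n$ with a real embedding, the limit points of $M(K)/\D_K^{1/2}$ are $0$ and the numbers $2^{-m}/\D_F$, where $F$ runs over the fields of degree $m$ with a real embedding. Given (Z), formula \eqref{formula} holds for all number fields, and both conditions on real embeddings can be deleted.
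\end{Corollary}

For instance, the optimal asymptotic constant is $1/20$ for quartic fields with a real embedding. Given (Z), it is $1/12$ for all quartic fields (cf.\ Example \ref{table}). The corresponding formula for Ruppert's original height is Theorem \ref{norms}.

The proof has two parts. When $F$ has index two and $\D_F$ is at most a small power of $\D_K$, we show that Silverman's lower bound \cite{Si} for $M(K)$ is asymptotically attained (Theorem \ref{small}). This holds in every signature. We follow the proof of Duke's theorem over number fields by period formulas and subconvexity \cite{Ve,ELMV}, keeping track of the dependence on $F$. Binary quadratic forms over $F$ are also used in \cite{BV1}, for CM fields.

In the complementary case we save a power of $\D_K$ (Theorem \ref{large}). We stretch the lattice $\OO_K$ at a place of degree one. As in \cite{VW}, a new short vector has one conjugate far from all the others, and so generates $K$. A large supply of short vectors in the trace dual also yields a generator. The comparison of ideal lattices with their trace duals comes from \cite{BV1}. If neither method gains anything, then the successive minima must grow at a rate which no sublattice can have. This last step is in the spirit of the parametric geometry of numbers \cite{SS}.

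Our constants are ineffective and $\eta$ is not computed. For fields without a subfield of index two, the explicit bounds of \cite{BV2} are stronger than ours. The best value of $\eta$ remains open.

\section{Preliminaries}

Implied constants may depend on $n$, and on $\varepsilon$ when it occurs in an exponent. The letter $\tau$ runs over the embeddings $K\to\CC$, and $N$ denotes the absolute norm.

\subsection{Generators}
For $\alpha\in K$ set $\fa_\alpha:=\OO_K+\alpha\OO_K$. By Gauss's lemma,
\[ f_\alpha(X):=N(\fa_\alpha)^{-1}\prod_\tau(X-\tau\alpha) \]
is a primitive polynomial in $\ZZ[X]$. If $\alpha$ generates $K$, it is the minimal polynomial, and
\begin{equation}\label{height}
M(\alpha)=N(\fa_\alpha)^{-1}\prod_\tau\max\{1,|\tau\alpha|\}.
\end{equation}
Among the $n$ images of $\alpha$ in $\CC$, or in $\overline{\QQ}_p$, each value occurs $[K:\QQ(\alpha)]$ times. Hence $\alpha$ generates $K$ as soon as one image is strictly larger in absolute value than all the others.

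\begin{Lemma}\label{ratio}
Let $x_1,\dots,x_d$ be $\QQ$-linearly independent elements of a fractional ideal $\fb$, with $d>n/2$. If $|\tau x_i|\le R_\tau$ for all $i$ and $\tau$, then
\[ M(K)\ll N(\fb)^{-1}\prod_\tau R_\tau. \]
\end{Lemma}

\begin{proof}
Two distinct embeddings $\tau,\tau'$ agree only on a proper subfield, which has dimension at most $n/2$. So the linear form $\sum_i c_i(\tau-\tau')(x_i/x_1)$ in $c_1,\dots,c_d$ is nonzero. The product of these forms is nonzero at some $c\in\{0,\dots,n^2\}^d$. Put $y:=\sum c_ix_i$. Then $y/x_1$ generates $K$, and \eqref{height} gives
\[ M(y/x_1)=N(x_1\OO_K+y\OO_K)^{-1}\prod_\tau\max\{|\tau x_1|,|\tau y|\}. \]
It remains to note that $x_1\OO_K+y\OO_K\subseteq\fb$.
\end{proof}

\subsection{Successive minima}
Let $\Gamma$ be a Euclidean lattice of rank $r$ with successive minima $\lambda_1\le\dots\le\lambda_r$, and let $\Gamma^*$ be its dual. The theorems of Minkowski and Mahler \cite[Chapter VIII]{Ca} state that
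\begin{equation}\label{minima}
\lambda_1\cdots\lambda_r\asymp\operatorname{covol}\Gamma,\qquad
\lambda_j(\Gamma)\,\lambda_{r+1-j}(\Gamma^*)\asymp1.
\end{equation}
Take positive weights $w_\tau=w_{\bar\tau}$ and the norm $(\sum w_\tau^2|\tau y|^2)^{1/2}$ on $K\otimes\RR$. A fractional ideal $\fb$ then has covolume $N(\fb)\D_K^{1/2}\prod w_\tau$. The trace form identifies its dual with $\fb^{-1}\mathfrak D^{-1}$, with weights $w_\tau^{-1}$. Here $\mathfrak D$ is the different, so $N(\mathfrak D)=\D_K$. We write $\|y\|$ for the norm with all weights equal to $1$.

\subsection{Places of degree one}
The following fact is standard.

\begin{Lemma}\label{prime}
If $\zeta_K$ has no zero in $\operatorname{Re}s>31/32$, then $p(K)\ll(\log\D_K)^{32}$.
\end{Lemma}

\begin{proof}
Fix a smooth $w\ge0$ supported in $[1,2]$ with integral $1$. The explicit formula and the usual count of zeros \cite[Chapter 5]{IK} give
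\[ \sum_{\fp,\ j\ge1}\log(N\fp)\,w(N\fp^j/x)=x+O(x^{31/32}\log\D_K). \]
The terms where $N\fp^j$ is not prime contribute $O(x^{1/2}\log x)$. The ramified primes contribute $O(\log\D_K)$. If $x$ is a large multiple of $(\log\D_K)^{32}$, we thus find an unramified $\fp$ of prime norm $p\le2x$. Then $K_\fp=\QQ_p$.
\end{proof}

\subsection{Automorphic forms}\label{aut}
Let $F$ be a number field of degree $m\le n$, with adele ring $\A$. Set $G:=\mathrm{PGL}_2$ and $G_\infty:=G(F\otimes\RR)$. Let $U_\infty\subset G_\infty$ and $U_f=G(\widehat\OO_F)$ be the standard maximal compact subgroups. Give $Y:=G(F)\backslash G(\A)$ its invariant probability measure. Up to a factor $\asymp\D_F^{-3/2}$, this measure is induced by a fixed Haar measure on $G_\infty$ and the measure giving $U_f$ volume $1$.

Let $\mathcal D:=1-\sum X_i^2$, where the $X_i$ form an orthonormal basis of the Lie algebra of $G_\infty$ for its Cartan inner product. The spectral decomposition \cite{GJ2} of a right $U_f$-invariant function $f\in C_c^\infty(Y)$ reads
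\begin{equation}\label{spectral}
f=\sum_{\xi^2=1}\langle f,\xi\circ\det\rangle\,\xi\circ\det+\int_{\mathcal B}\langle f,\varphi\rangle\,\varphi\,d\varphi,
\end{equation}
with locally uniform convergence. All characters and representations here are unramified at the finite places. The family $\mathcal B$ has two parts.
\begin{itemize}
\item Orthonormal bases of the $U_f$-fixed vectors in the cuspidal representations $\pi$, with the counting measure.
\item Eisenstein series $\varphi=E(\varphi^\circ)$. Here $\varphi^\circ$ runs over an $L^2(U_\infty)$-orthonormal basis of the $U_f$-fixed vectors in $\pi=\psi\boxplus\psi^{-1}$, and $\psi$ is a unitary Hecke character. The measure is Lebesgue measure on each line $\psi|\cdot|^{it}$, up to a factor $\D_F^{O(1)}$.
\end{itemize}
We choose each basis vector in a single $U_\infty$-type, so that $\mathcal D\varphi=\nu_\varphi\varphi$ with $\nu_\varphi\ge1$. We write
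\[ A\prec B\quad\text{for}\quad A\ll(\D_F\nu_\varphi)^{O(1)}B. \]
The eigenvalue $\nu_\varphi$ bounds the $U_\infty$-type and the archimedean parameters of $\pi$ polynomially. So the analytic conductor $C(\pi)$, the dimension of the $U_\infty$-span of $\varphi$, and $\sup_{U_\infty}|\varphi^\circ|$ are all $\prec1$.

The number of cuspidal representations of $\mathrm{GL}_1$ or $\mathrm{GL}_2$ of analytic conductor at most $Q$, up to twists by $|\cdot|^{it}$, is $\ll(\D_FQ)^{O(1)}$ \cite[Appendix]{BTZ}. Hence there is $A_0=A_0(n)$ with
\begin{equation}\label{weyl}
\int_{\mathcal B}\nu_\varphi^{-A_0}\,d\varphi\ll\D_F^{A_0}.
\end{equation}

Our $L$-functions do not include archimedean factors. The main analytic input is the following.

\begin{Theorem}[{\cite[Theorem 1.2]{MV}}]\label{MV}
There is an absolute $\delta>0$ such that, for automorphic representations $\pi_1,\pi_2$ of $\mathrm{GL}_2(\A)$, unitary cuspidal or unitary Eisenstein,
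\[ L(1/2,\pi_1\otimes\pi_2)\ll C(\pi_1\otimes\pi_2)^{1/4-\delta}. \]
For $F$ of given degree, the implied constant depends polynomially on $\D_F$ and $C(\pi_2)$.
\end{Theorem}

We also need two well-known polynomial lower bounds at $s=1$.

\begin{Lemma}\label{edge}
In the cuspidal case $L(1,\pi,\Ad)^{-1}\prec1$. In the Eisenstein case $|L(1,\psi^2)|^{-1}\prec1$.
\end{Lemma}

\begin{proof}
The second bound is classical. It follows from the zero-free region for Hecke $L$-functions \cite[Chapter 5]{IK}, with the class number formula controlling a possible exceptional zero.

For the first we recall Brumley's positivity argument \cite{Br}, to show that it is uniform in $F$. Write
\[ \zeta_F(s)L(s,\pi,\Ad)=\zeta_F(2s)\sum_{\fa}|\lambda_\pi(\fa)|^2N(\fa)^{-s}=\sum_{k\ge1}a_kk^{-s}. \]
Then $a_k\ge0$, and $a_k\ge1$ when $k$ is a power of $4^m$. Fix $w\in C_c^\infty(0,\infty)$ with $w\ge0$, and $w\ge1$ on $[1,4^m]$. Apply Mellin inversion, shift to $\operatorname{Re}s=-1$, and use the functional equation there. For $x\ge1$ this gives
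\[ 1\le\sum_k a_kw(k/x)\ll x\,L(1,\pi,\Ad)\operatorname{Res}_{s=1}\zeta_F+(\D_F\nu_\varphi)^{O(1)}x^{-1}. \]
The last term can be absorbed on the left with a choice of $x\prec1$. The residue is also $\prec1$, and the bound follows.
\end{proof}

\section{Notations}\label{notations}

The following notation is in force whenever a subfield $F$ of index two is given. Set $m:=n/2$, write $K=F(\sqrt D)$, and let $\chi$ be the quadratic Hecke character of $K|F$. Put
\[ q:=\D_K/\D_F^2. \]
This is the norm of the relative discriminant, and also of the conductor of $\chi$. The letter $\sigma$ runs over the embeddings $F\to\CC$. For $\alpha\in K$, its images under the two extensions of $\sigma$ are denoted by $\alpha_\sigma$ and $\alpha'_\sigma$.

For each place $v$ of $F$ we choose $\omega_v\in K_v:=K\otimes_FF_v$. At finite $v$ we require $\OO_{K_v}=\OO_{F_v}+\OO_{F_v}\omega_v$, with $\omega_v=\sqrt D$ for almost all $v$. At infinite $v$ we take
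\[ \omega_v:=(1,-1),\quad i,\quad(e^{\pi i/4},-e^{\pi i/4}), \]
according as $K_v$ is $\RR^2$, $\CC$ or $\CC^2$. For $w\in G_\infty$ with $w_v=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\omega\cdot w$ be the point of $\mathbb P^1(K\otimes\RR)$ with components $(b+d\omega_v)/(a+c\omega_v)$.

The basis $1,\sqrt D$ identifies $K$ with the column vectors $F^2$. It embeds $\A_K^\times$ into $\mathrm{GL}_2(\A)$ and defines a torus $T\subset G$. Let $g_v$ be the matrix with columns $1$ and $\omega_v$, and put $g:=(g_v)$. Then $g$ is upper triangular with upper left entry $1$. Since $4D(\det g_v)^2$ is the discriminant of $\omega_v$, the product formula gives
\begin{equation}\label{det}
|\det g|_{\A}=2^mq^{-1/2}.
\end{equation}
The components of $S:=g_\infty^{-1}T(F\otimes\RR)g_\infty$ consist of the matrices $\left(\begin{smallmatrix}x&\omega_v^2y\\y&x\end{smallmatrix}\right)$, where $\omega_v^2\in\{1,-1,i\}$. So there are finitely many possibilities for $S$, and we fix a Haar measure on each.

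At finite $v$ we give the image of $\OO_{K_v}^\times$ in $T(F_v)$ volume $1$. Let $V_T$ be the resulting volume of the compact group $T(F)\backslash T(\A)$, and define
\[ P(\varphi):=\frac1{V_T}\int_{T(F)\backslash T(\A)}\varphi(tg)\,dt. \]
The class number formula gives $V_T\asymp(\D_K/\D_F)^{1/2}L(1,\chi)$. When $\D_F\le q$, the Brauer--Siegel theorem in fixed degree therefore yields
\begin{equation}\label{BS}
L(1,\chi)\gg q^{-\varepsilon},\qquad V_T\gg q^{1/2-\varepsilon}.
\end{equation}

\section{The case of a small subfield of index two}

\subsection{The lower bound}
For $\alpha\in K\setminus F$, let $\iota(\alpha)$ be the index of $\OO_F+\OO_F\alpha$ in $\fa_\alpha$. Thus $\iota(\alpha)=1$ exactly when $\OO_F+\OO_F\alpha$ is a fractional ideal of $K$. The next lemma is an exact form of Silverman's inequality for quadratic extensions.

\begin{Lemma}\label{lower}
For $\alpha\in K\setminus F$ we have
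\begin{equation}\label{exact}
f_\alpha(X)=\iota(\alpha)\,q^{1/2}\prod_\sigma\frac{(X-\alpha_\sigma)(X-\alpha'_\sigma)}{|\alpha_\sigma-\alpha'_\sigma|}.
\end{equation}
Consequently $M(K)\ge2^{-m}q^{1/2}$.
\end{Lemma}

\begin{proof}
The covolume of $\OO_F+\OO_F\alpha$ is $\D_F\prod_\sigma|\alpha_\sigma-\alpha'_\sigma|$. It also equals $\iota(\alpha)N(\fa_\alpha)\D_K^{1/2}$, and \eqref{exact} follows. Each factor of the product has Mahler measure at least $1/2$, because $|z-z'|\le2\max\{1,|z|\}\max\{1,|z'|\}$.
\end{proof}

To approach this bound, we need generators with $\iota(\alpha)=1$ whose pairs of conjugates are close to antipodal points of the unit circle.

\subsection{Estimate of the periods}

\begin{Lemma}\label{period}
Assume that $\D_F\le q$. Then $|P(\varphi)|\prec q^{-\delta/2}$ for all $\varphi\in\mathcal B$.
\end{Lemma}

\begin{proof}
Let $\pi$ be the representation containing $\varphi$. Apply Theorem \ref{MV} with $\pi_1=1\boxplus\chi$ and $\pi_2=\pi$. As $C(\pi_1\otimes\pi_2)\prec q^2$, we get
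\begin{equation}\label{sub}
|L(1/2,\pi)L(1/2,\pi\otimes\chi)|\prec q^{1/2-2\delta}.
\end{equation}

First let $\varphi$ be cuspidal. Waldspurger's formula \cite{Wa}, in the normalization of \cite[\S6]{II}, gives
\[ |P(\varphi)|^2=c\,\frac{\mathcal L}{V_T}\,I_\infty\prod_{v\nmid\infty}I_v,\qquad
\mathcal L:=\frac{\zeta_F(2)L(1/2,\pi)L(1/2,\pi\otimes\chi)}{L(1,\chi)L(1,\pi,\Ad)}. \]
Here $c$ is an absolute constant and, with $\mathcal L_v$ denoting the Euler factor of $\mathcal L$,
\[ I_\infty=\int_S\langle\pi(s)\varphi,\varphi\rangle\,ds,\qquad
I_v=\mathcal L_v^{-1}\int_{T(F_v)}\langle\pi(g_v^{-1}tg_v)\varphi,\varphi\rangle\,dt. \]
If $v$ is unramified in $K$, then $\pi(g_v)\varphi$ is spherical for a maximal compact subgroup containing the image of $\OO_{K_v}^\times$. The unramified computation in the same references gives $I_v=1$.

The local components of $\pi$ satisfy the bound $1/4$ towards the Ramanujan conjecture \cite{GJ1}. If $v$ is ramified in $K$, then $T(F_v)$ has volume $2$, so $|I_v|$ is bounded by an absolute constant. The product of these factors is $\ll q^\varepsilon$. The same bound $1/4$ and \cite{CHH} give $|\langle\pi(s)\varphi,\varphi\rangle|\prec\Xi(s)^{1/2}$, where $\Xi$ is Harish-Chandra's function on $G_\infty$. This decays exponentially along the noncompact directions of $S$, so $|I_\infty|\prec1$. Now \eqref{BS}, \eqref{sub} and Lemma \ref{edge} yield $|P(\varphi)|^2\prec q^{-2\delta+\varepsilon}$.

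Next let $\varphi=E(\varphi^\circ)$. Place $\varphi^\circ$ in a flat family of sections transforming by $\mu(a/d)$ under $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, where $\mu=\psi|\cdot|^z$. The group $T(F)$ acts simply transitively on $\mathbb P^1(F)$. For large $\operatorname{Re}z$, unfolding gives
\[ P(E(\varphi^\circ))=\frac{\mu(\det g)^{-1}}{V_T}\int_{T(\A)}\varphi^\circ(g^{-1}tg)\,dt. \]
Let $v$ be finite and $t=x+y\omega_v$. The bottom row of $g_v^{-1}tg_v$ is $(y,\,x+y\operatorname{Tr}\omega_v)$, which is primitive exactly when $(x,y)$ is. So the local factor is the integral of $\mu(N_{K|F}t)$ over these primitive $t$, for the measure giving $\OO_{K_v}^\times$ volume $1$. It equals $L_v(z,\psi\circ N_{K|F})/L_v(2z,\psi^2)$.

The integral over $S$ converges for $\operatorname{Re}z>0$, and at $z=1/2$ it is $\ll\sup_{U_\infty}|\varphi^\circ|$. Continuing to $z=1/2$ and using \eqref{det}, we obtain
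\[ |P(\varphi)|\prec\frac{q^{1/4}}{V_T}\cdot\frac{|L(1/2,\psi\circ N_{K|F})|}{|L(1,\psi^2)|}. \]
In this case the left side of \eqref{sub} is $|L(1/2,\psi\circ N_{K|F})|^2$. Hence $|P(\varphi)|\prec q^{-\delta+\varepsilon}$, again by \eqref{BS} and Lemma \ref{edge}.
\end{proof}

\subsection{Generators with prescribed conjugates}
We fix a left invariant Riemannian metric on $G_\infty$.

\begin{Proposition}\label{approx}
There is $\kappa=\kappa(n)\in(0,1/2)$ with the following property. Let $\Omega\subset G_\infty$ be compact, let $q$ be large in terms of $n$ and $\Omega$, and assume that $\D_F\le q^\kappa$. Then for each $w\in\Omega$ there are $\alpha\in K\setminus F$ and $w'\in G_\infty$ such that
\[ \iota(\alpha)=1,\qquad\alpha=\omega\cdot w',\qquad\operatorname{dist}(w,w')\le q^{-2\kappa}. \]
\end{Proposition}

\begin{proof}
In this proof the implied constants may depend on $\Omega$, but the exponents do not. Put $r:=q^{-2\kappa}$. Choose a smooth $b\ge0$ on $G_\infty$, supported where $\operatorname{dist}(h^{-1},w)\le r$, with $\int b\gg r^{3m}$ and $\|\mathcal D^jb\|_\infty\ll_jr^{-2j}$. Define
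\[ f(x):=\sum_{\gamma\in G(F)}(b\otimes1_{U_f})(\gamma x). \]
At most one term of this sum is nonzero. Indeed, the quotient $\gamma$ of two contributing elements lies in $U_f$, and is within $O(r)$ of $1$ in $G_\infty$. The matrix of $\Ad(\gamma)-1$ on $M_2(\OO_F)$ then has integral entries, all of whose conjugates have absolute value less than $1$. So $\gamma=1$. It follows that
\[ \int_Yf\gg r^{3m}\D_F^{-3/2},\qquad\|\mathcal D^jf\|_2\ll_jr^{-2j}. \]

Apply $P$ to \eqref{spectral}. The period of $\xi\circ\det$ vanishes unless $\xi\circ N_{K|F}=1$, that is, unless $\xi\in\{1,\chi\}$. Since $q>1$, the character $\chi$ is ramified at a finite place and does not occur. By Lemma \ref{period}, the Cauchy--Schwarz inequality and Plancherel's formula, there is $A=A(n)$ with
\[ \Bigl|P(f)-\int_Yf\Bigr|\ll q^{-\delta/2}\D_F^A\,\|\mathcal D^jf\|_2\Bigl(\int_{\mathcal B}\nu_\varphi^{2A-2j}\,d\varphi\Bigr)^{1/2}. \]
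Fix an integer $j\ge A+A_0/2$. By \eqref{weyl}, the right side is $\ll q^{-\delta/2}(\D_F/r)^{O(1)}$. If $\kappa$ is small and $q$ is large, this is less than $\int_Yf$. Thus $P(f)>0$.

Absorbing a scalar into $t$, we can therefore write $tg=\gamma h$ with $t\in\A_K^\times$, $\gamma\in\mathrm{GL}_2(F)$, $h_f\in\mathrm{GL}_2(\widehat\OO_F)$ and $b(h_\infty)>0$. Let $x,y\in K$ be the columns of $\gamma$. At every place we have
\[ (x,y)=t_v\,(1,\omega_v)\,h_v^{-1}. \]
At finite $v$ this shows that $\OO_{F_v}x+\OO_{F_v}y=t_v\OO_{K_v}$. So $\OO_Fx+\OO_Fy$ is a fractional ideal of $K$, and $\alpha:=y/x$ has $\iota(\alpha)=1$. At the infinite places it shows that $\alpha=\omega\cdot h_\infty^{-1}$.
\end{proof}

\begin{Theorem}\label{small}
Let $K|F$ be a quadratic extension of number fields with $\D_F\le q^\kappa$. Then
\[ 2^{-m}q^{1/2}\le M(K)\le2^{-m}q^{1/2}+O(q^{1/2-\kappa}). \]
\end{Theorem}

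\begin{proof}
The first inequality is Lemma \ref{lower}. For the second we may assume that $q$ is large, since $\D_K\le q^2$. Put $\theta:=q^{-\kappa}$. At the $j$-th infinite place of $F$, take $w_v:=\operatorname{diag}(1,r_j)$ with $r_j:=1+j\theta$. Let $\alpha$ be given by Proposition \ref{approx}.

Up to errors $O(\theta^2)$, the images of $\alpha$ above the $j$-th place are $\pm r_j$, or $\pm ir_j$, or the four numbers $\pm r_je^{\pm\pi i/4}$. So the images above one place are distinct. Images above different places have different absolute values. Hence $\alpha$ generates $K$. Each factor of the product in \eqref{exact} has Mahler measure $1/2+O(\theta)$, and $\iota(\alpha)=1$.
\end{proof}

\section{The complementary case}

\begin{Theorem}\label{large}
For every $n\ge2$ and $\beta>0$ there is $\eta>0$ such that
\[ M(K)\ll_{n,\beta}\D_K^{1/2-\eta} \]
for all fields $K$ of degree $n$ with $\Theta(K)\ge\D_K^\beta$ and $p(K)\le\D_K^\eta$.
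\end{Theorem}

\begin{proof}
Suppose that no $\eta$ works. There is then a sequence of fields $K$ of degree $n$, with $\D:=\D_K\to\infty$, along which
\begin{equation}\label{contra}
\Theta(K)\ge\D^\beta,\qquad p(K)=\D^{o(1)},\qquad M(K)\ge\D^{1/2-o(1)}.
\end{equation}
We pass to subsequences freely. In particular, we may assume that either every $K$ has a real embedding $\tau_0$ (the \emph{real case}), or every $K$ has a prime $\fp$ with $K_\fp=\QQ_p$ and $p=\D^{o(1)}$ (the \emph{finite case}).

\smallskip
\emph{Step 1: the subfield of small integers.}
Let $\lambda_1\le\dots\le\lambda_n$ be the minima of $\OO_K$ for $\|\cdot\|$. We have $\lambda_1=\|1\|=\sqrt n$ and $\prod\lambda_j\asymp\D^{1/2}$. So we may assume that there are fixed $1\le e<n$ and $0<c<1/2$ with
\[ \lambda_e=\D^{o(1)},\qquad\lambda_{e+1}\ge\D^c. \]
Let $k$ be the $\QQ$-span of vectors realizing the first $e$ minima. Then
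\begin{equation}\label{gap}
\|y\|\ge\D^c\quad\text{for all }y\in\OO_K\setminus k.
\end{equation}
Since $\|xy\|\le\|x\|\|y\|$, the space $k$ contains $1$ and the products of its spanning vectors. So it is a subfield of degree $e$, and $\D_k\le\lambda_e^{2e}=\D^{o(1)}$. By \eqref{contra}, its index is not two. Hence
\begin{equation}\label{index}
n-e>n/2.
\end{equation}

\emph{Step 2: a family of lattices.}
For rational $u\in(0,c)$ we define a number $B(u)$ and a lattice $\Gamma_u$ with norm $\|\cdot\|_u$.
\begin{itemize}
\item In the real case, $B(u):=\D^{1/2-u}$ and $\Gamma_u:=\OO_K$. The norm has weight $B(u)^{-1}$ at $\tau_0$ and weight $1$ elsewhere.
\item In the finite case, $B(u):=p^a$ is the largest power of $p$ not exceeding $\D^{1/2-u}$. We take $\Gamma_u:=\fp^{-a}$ with the norm $\|\cdot\|$.
\end{itemize}
In both cases $B(u)=\D^{1/2-u+o(1)}$, and $\Gamma_u$ has covolume $\D^{u+o(1)}$. If $u<u'$, then $\Gamma_{u'}\subseteq\Gamma_u$ and $\|\cdot\|_u\le\|\cdot\|_{u'}$. So the minima $\lambda_j(u)$ of $\Gamma_u$ are nondecreasing in $u$.

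By a diagonal argument we may assume that the limits
\[ \ell_j(u):=\lim\frac{\log\lambda_j(u)}{\log\D} \]
exist for all $j$ and $u$. By \eqref{minima}, we have $\sum_j\ell_j(u)=u$.

\smallskip
\emph{Step 3: we have $\ell_1(u)=\dots=\ell_e(u)=0$ and $\ell_{e+1}(u)\ge u/n$.}
Take $y\in\Gamma_u\setminus k$ with $R:=\max\{1,\|y\|_u\}\le\D^{u/n}$. We claim that $y$ generates $K$. In the real case, $|\tau y|\le R$ for $\tau\ne\tau_0$, so \eqref{gap} forces $|\tau_0y|>R$. In the finite case, \eqref{gap} forces $y\notin\OO_K$. Any element of $\fp^{-a}\setminus\OO_K$ has exactly one nonintegral image in $\overline{\QQ}_p$, since $K_\fp=\QQ_p$. This proves the claim.

Now \eqref{height} gives $M(K)\le B(u)R^n$, and so $R\ge\D^{u/n-o(1)}$ by \eqref{contra}. Thus every element of $\Gamma_u\setminus k$ has norm at least $\D^{u/n-o(1)}$.

On the other hand, $\Gamma_u\cap k=\OO_k$, because nonintegral elements of $\Gamma_u$ generate $K$. Moreover $\|y\|_u\asymp\|y\|$ on $k$. In the real case this holds because $\tau_0|_k$ has an extension to $K$ other than $\tau_0$. So the first $e$ minima are $\D^{o(1)}$, and the assertion follows.

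\smallskip
\emph{Step 4: we have $\ell_{e+1}(u)=u/n$.}
By \eqref{minima}, the dual of $\Gamma_u$ contains $n-e$ independent vectors of norm $\ll\lambda_{e+1}(u)^{-1}$. In the real case this dual is $\mathfrak D^{-1}$, with weight $B(u)$ at $\tau_0$. In the finite case it is $\fp^a\mathfrak D^{-1}$. By \eqref{index} we can apply Lemma \ref{ratio}, which gives in both cases
\[ M(K)\ll\frac{\D}{B(u)\,\lambda_{e+1}(u)^n}=\D^{1/2+u-n\ell_{e+1}(u)+o(1)}. \]
Hence $\ell_{e+1}(u)\le u/n$ by \eqref{contra}.

\smallskip
\emph{Step 5: the contradiction.}
Let $j$ be the largest index such that $\ell_j(u)=u/n$ for all $u$. By Step 4 we have $j>e$. We also have $j<n$, since otherwise $\sum_i\ell_i(u)=(n-e)u/n<u$.

Choose $u_1$ with $\ell_{j+1}(u_1)>u_1/n$. Put $u_2:=u_1+h$ and $u_3:=u_1+2h$, where $h>0$ is rational and so small that $u_3<c$ and $u_3/n<\ell_{j+1}(u_1)$. Take vectors realizing the first $j$ minima of $\Gamma_{u_3}$, and let $W$ be their $\QQ$-span. For $i=1,2,3$, these vectors lie in $\Gamma_{u_i}$ and have norm at most
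\[ \lambda_j(u_3)<\lambda_{j+1}(u_1)\le\lambda_{j+1}(u_i). \]
So $W$ also contains vectors realizing the first $j$ minima of $\Gamma_{u_i}$. Let $V(u)$ be the covolume of $W\cap\Gamma_u$ for $\|\cdot\|_u$. By \eqref{minima},
\begin{equation}\label{slope}
V(u_i)=\D^{\rho u_i+o(1)},\qquad\text{where }\rho:=(j-e)/n\in(0,1).
\end{equation}

We next observe that, for each field in the sequence, there are $A_1,A_2\ge0$ independent of $u$ with
\[ V(u)\asymp\max\{A_1,\,A_2/B(u)\}. \]
In the real case, $\|\cdot\|_u^2$ is a fixed positive semidefinite form plus $B(u)^{-2}$ times the square of a linear form. Its Gram determinant on $W\cap\OO_K$ therefore has the shape $A_1^2+A_2^2B(u)^{-2}$. In the finite case, the image of $W\cap\bigcup_a\fp^{-a}$ in $\QQ_p/\ZZ_p$ is a subgroup of some order $p^b\le\infty$. The index of $W\cap\OO_K$ in $W\cap\fp^{-a}$ is then $\min\{p^a,p^b\}$. This proves the observation.

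It follows that
\[ V(u_2)\ll V(u_1)+\frac{B(u_3)}{B(u_2)}\,V(u_3). \]
Dividing by $V(u_2)$ and using \eqref{slope}, we get
\[ 1\ll\D^{-\rho h+o(1)}+\D^{-(1-\rho)h+o(1)}. \]
The right side tends to $0$, which is the desired contradiction.
\end{proof}

\section{The asymptotic formula}

\subsection{The Mahler measure}
We can now answer Question \ref{Q}.

\begin{Theorem}\label{main}
For every $n\ge2$ there is $\eta>0$ such that \eqref{formula} holds for all fields $K$ of degree $n$ with $p(K)\le\D_K^\eta$.
\end{Theorem}

\begin{proof}
Take $\eta\le\kappa/2$ as in Theorem \ref{large}, with $\beta=\kappa/2$. If $\Theta(K)\ge\D_K^{\kappa/2}$, then both $M(K)$ and the main term are $O(\D_K^{1/2-\eta})$. Otherwise choose $F$ of index two with $\D_F=\Theta(K)$. Then $q\ge\D_K^{1-\kappa}\ge\D_K^{1/2}$, so $\D_F\le q^\kappa$. Theorem \ref{small} now gives \eqref{formula}.
\end{proof}

\begin{Corollary}\label{allfields}
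Given (Z), formula \eqref{formula} holds for all number fields of degree $n$.
\end{Corollary}

\begin{proof}
By Lemma \ref{prime}, only finitely many fields of degree $n$ have $p(K)>\D_K^\eta$.
\end{proof}

\begin{Corollary}\label{limits}
Let $n=2m\ge4$. The limit points of $M(K)/\D_K^{1/2}$, over fields of degree $n$ with a real embedding, form the set
\[ \{0\}\cup\{2^{-m}/\D_F\mid[F:\QQ]=m,\ F\text{ has a real embedding}\}. \]
Given (Z), the same holds with both conditions on real embeddings deleted.
\end{Corollary}

\begin{proof}
The displayed set is closed, so it contains every limit point by \eqref{formula}. Conversely, fix $F$ and let $p$ run over the large primes. By Theorem \ref{small}, the fields $F(\sqrt p)$ give the limit $2^{-m}/\D_F$. They have a real embedding if $F$ does. Letting $\D_F\to\infty$ shows that $0$ is a limit point too.
\end{proof}

\subsection{Other heights}
Let $H$ be any norm on the real polynomials of degree at most $n$, such as the largest absolute value of a coefficient. Let $H(K)$ be the minimum of $H(f_\alpha)$ over the generators $\alpha$ of $K$.

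Given $K|F$ quadratic, consider the products $\prod_\sigma Q_\sigma$ of polynomials of degree at most two with $Q_{\bar\sigma}=\overline{Q_\sigma}$ and $|\operatorname{disc}Q_\sigma|=1$. For real $\sigma$ we require $\operatorname{disc}Q_\sigma=1$ if $\sigma$ splits in $K$, and $\operatorname{disc}Q_\sigma=-1$ otherwise. Let $\gamma_H(K|F)$ be the minimum of $H$ on these products. It exists because each $Q_\sigma$ has Mahler measure at least $1/2$, so that a bound for the product bounds every factor. It depends only on $H$ and the signatures of $K$ and $F$.

\begin{Theorem}\label{norms}
Theorem \ref{main} and Corollary \ref{allfields} hold for $H(K)$, with $2^{-n/2}$ replaced by $\gamma_H(K|F)$, where $\D_F=\Theta(K)$. The implied constant now depends on $H$.
\end{Theorem}

\begin{proof}
Since $H(K)\asymp M(K)$, only Theorem \ref{small} has to be adapted. The bound $H(K)\ge\gamma_Hq^{1/2}$ follows from \eqref{exact}. For $w\in G_\infty$ with $w_\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, set
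\[ \Phi_w(X):=\prod_\sigma\frac{(aX-b)^2-\omega_\sigma^2(cX-d)^2}{2|ad-bc|}. \]
This depends smoothly on $w$. Up to sign, the $\Phi_w$ are exactly the products considered above. If $\alpha=\omega\cdot w$, then \eqref{exact} reads $f_\alpha=\pm\iota(\alpha)q^{1/2}\Phi_w$.

Fix $w_0$ with $H(\Phi_{w_0})=\gamma_H$, and view the $n$ roots of $\Phi_{w_0}$ in $\mathbb P^1(\CC)$. Two coinciding roots belong to different embeddings $\sigma$. Under $w_0\exp(\theta Z)$ they therefore move with different velocities, unless $Z$ lies in a proper real subspace of the Lie algebra. Fix $Z$ outside these finitely many subspaces. For small $\theta>0$, the roots of $\Phi_{w_0\exp(\theta Z)}$ are then at mutual distance $\gg\theta$.

Apply Proposition \ref{approx} to $w_0\exp(\theta Z)$ with $\theta=q^{-\kappa}$. The roots move by $O(\theta^2)$ and stay distinct. So $\alpha$ generates $K$, and $H(f_\alpha)=q^{1/2}(\gamma_H+O(\theta))$.
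\end{proof}

\section{Some examples}

We first list the optimal constants in small degrees.

\begin{Example}\label{table}
The least absolute discriminants in degrees $2,3,4,5$ are $3$, $23$, $117$, $1609$. Among fields with a real embedding they are $5$, $23$, $275$, $1609$. Corollary \ref{limits} gives the following values of $\limsup M(K)/\D_K^{1/2}$.
\[
\begin{array}{l|cccc}
n&4&6&8&10\\\hline
\text{fields with a real embedding}&1/20&1/184&1/4400&1/51488\\
\text{all fields, given (Z)}&1/12&1/184&1/1872&1/51488
\end{array}
\]
In degree four, the extremal fields are the quadratic extensions of $\QQ(\sqrt5)$ in the first row, and of $\QQ(\sqrt{-3})$ in the second.
\end{Example}

The next example recovers the two constants in Ruppert's work.

\begin{Example}
Let $n=2$ and $H(aX^2+bX+c):=\max\{|a|,|b|,|c|\}$. If $b^2-4ac=-1$, then $H\ge1/2$, with equality for $(X^2+1)/2$. If $b^2-4ac=1$, then $H\ge1/\sqrt5$, with equality for $(X^2+X-1)/\sqrt5$. So $\gamma_H$ is $1/2$ for imaginary quadratic fields and $1/\sqrt5$ for real ones.
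\end{Example}

Finally, some restriction on $\D_F$ is necessary in Theorem \ref{small}.

\begin{Example}
Let $p\equiv1\pmod4$ be a prime greater than $5$. Take $K=\QQ(\sqrt5,\sqrt p)$, so that $\D_K=25p^2$. For $F=\QQ(\sqrt{5p})$ we have $q=1$. For $F=\QQ(\sqrt5)$ we have $q=p^2$, and Theorem \ref{small} gives $M(K)\sim p/4$. Thus the lower bound of Lemma \ref{lower} is asymptotically attained for the second subfield, but not for the first.
\end{Example}

\end{document}
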